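\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\TT{\mathcal{T}}

\begin{document}
\title{Drilled spheres, nuclei, and the number\\ of triangulations of the 3-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nucleus is a triangulated 3-ball which has no internal nodes and no internal face with more than one external edge. Collet, Eckmann and Younan proved that if the number of nuclei is exponentially bounded in the number of tetrahedra, then so is the number of all triangulated 3-balls. We give a short proof of this theorem. Drilling a suitable spanning tree out of the barycentric subdivision of a 3-sphere leaves a single nucleus of proportional size, and the sphere can be read off from a marking of the faces of this nucleus with five symbols.
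\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about counting triangulations of the 3-ball by their number $t$ of tetrahedra. In two dimensions, the corresponding number grows exponentially, by the work of Tutte \cite{Tutte}. Whether the same is true for the 3-ball, or equivalently for the 3-sphere, is an open question which arose in discrete quantum gravity \cite{ADJ} and was also raised by Gromov \cite{Gromov}.

Durhuus and J\'onsson \cite{DJ} obtained an exponential bound for the spheres which can be made from a tree of tetrahedra by repeatedly gluing adjacent faces. Benedetti and Ziegler \cite{BZ} showed that not every 3-sphere is of this kind. Collet, Eckmann and Younan \cite{CEY} then replaced the tetrahedra by more general building blocks. These \textbf{nuclei} are the triangulations of the 3-ball in which
\begin{enumerate}
\item every node is external,
\item no internal face has two or more external edges.
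\end{enumerate}
The second condition had been studied by Hachimori \cite{Hachimori}, who called such balls reduced. The main theorem of \cite{CEY} (Theorem 5.17 there) reduces Gromov's question to the counting of nuclei.

Its proof in \cite{CEY} brings the internal nodes to the surface layer by layer, by splitting external nodes along paths. A delicate choice of these paths keeps the number of added tetrahedra linear. The resulting ball is opened into a tree of nuclei. Such trees are counted with a generating function, and two further counts bound the number of ways of undoing the moves. We know of no other proof. The theorem is quoted from \cite{CEY} both by Benedetti \cite{Benedetti}, who used nuclei to disprove a conjecture of Mogami, and by Durhuus and Pavelka \cite{DP}, who recently showed that counting one-vertex triangulations of the 3-sphere is yet another equivalent problem.

Here we prove the theorem with one construction, which produces one nucleus. The result is Theorem~\ref{t:main}: \emph{if there are at most $K_1^t$ rooted nuclei with $t$ tetrahedra and any given number of external faces, then there are at most $C^t$ rooted triangulations of the 3-ball with $t$ tetrahedra.} The constant $C$ is explicit. We use no result of \cite{CEY}, and quote only the textbook facts of piecewise linear topology listed in Sect.~\ref{s:pl}. We make no claim on whether the bound on nuclei holds.

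\subsection{The method}

We close the ball into a sphere and remove a thin neighborhood of a spanning tree. What remains is a ball made of truncated tetrahedra, and all their corners lie on its surface. This gives the first property of a nucleus. The second comes from the choice of the tree. If no face contains two edges of the tree, then the cuts made in any one tetrahedron are disjoint convex polygons. A triangle with two external edges must then lie in one of these polygons, so it is itself external.

In Sect.~\ref{s:sparse} we find such a tree in the barycentric subdivision of any triangulated 3-sphere. In Sect.~\ref{s:part1} we drill it out, and in Sect.~\ref{s:part2} we recover the sphere and count.

Several ingredients are classical. Drilling tunnels to make balls with unusual triangulations goes back to Furch \cite{Furch} and Bing \cite{Bing}. Truncated tetrahedra are a standard tool in 3-manifold topology; see \cite{Matveev}. Durhuus and Pavelka \cite{DP} also work along a spanning tree, merging its nodes by Matveev's arch construction. The two graphs from which Sect.~\ref{s:sparse} starts are those of the usual Heegaard splitting of a triangulation. The description of a triangulation by a colored graph comes from the theory of crystallizations \cite{FGG}, and the coloring by dimension was used for the present counting problem in \cite{Rivasseau,DP}. What we add is the choice of the tree, and the observation that this choice yields a nucleus directly.

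\subsection{Comparison with 2d}

A triangulated 2-sphere never has a tree of the kind we need. The edges outside a spanning tree are dual to a spanning tree of the dual graph, and a leaf of the latter is a face with two edges in the former. Removing such leaves one by one takes the sphere apart into triangles. In 3d, the barycentric subdivision has four types of nodes. They can be grouped into two disjoint pairs, and this gives the room to avoid such faces altogether.

\section{Definitions and notation}

\subsection{Internal and external objects, roots}

A \emph{triangulation} is a finite simplicial complex, and triangulations are counted up to isomorphism. As in \cite{CEY}, the simplices of dimension $0,1,2,3$ are called nodes, edges, faces and tetrahedra. A simplex of a triangulated 3-ball is \emph{external} if it lies in the boundary, and \emph{internal} otherwise. A \emph{root} is an external face with an ordering of its three nodes. Isomorphisms of rooted triangulations must respect the root.

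We write $\TT_{t,f,n}$ for the set of rooted triangulations of the 3-ball with $t$ tetrahedra, $f$ external faces and $n$ internal nodes. Note that $f\le 4t$. We write $\rho(t,f)$ for the number of rooted nuclei in $\TT_{t,f,0}$, and $\nu(t)$ for the number of unrooted nuclei with $t$ tetrahedra.

\subsection{Chambers and colors}

Let $\Sigma$ be a triangulation of the 3-sphere with $s$ tetrahedra, and let $B$ be its barycentric subdivision. The nodes of $B$ are the simplices of $\Sigma$, and the simplices of $B$ are the chains of these under inclusion. The \emph{color} of a node of $B$ is its dimension in $\Sigma$. We call the $24s$ tetrahedra of $B$ \emph{chambers}. Each chamber has one node of each color $0,1,2,3$, and each face of $B$ misses exactly one color.

We realize $B$ in Euclidean space, with its nodes as the basis vectors. A point $x$ of $B$ thus has coordinates $x_a\ge0$, indexed by the nodes $a$ of $B$, with sum 1.

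\subsection{Facts from piecewise linear topology}\label{s:pl}

We abbreviate piecewise linear by PL, and call the vertices of a convex polytope its \emph{corners}. We use the following facts.

\begin{itemize}
\item[F1:] Every triangulation of the 3-sphere is a PL 3-sphere \cite{Moise}. In particular, the link of a node is a 2-sphere and the link of an edge is a polygon.

\item[F2:] A PL map $g$ from a compact polyhedron to $[0,1]$ is simplicial for suitable triangulations of both \cite[Theorem 2.14]{RS}. If $[\mu,1]$ is the last edge of $[0,1]$ and $\mu<\lambda<1$, then $\{g\ge\lambda\}$ is a regular neighborhood of $\{g=1\}$. (It is an $\varepsilon$-neighborhood of this full subcomplex, in the sense of \cite[Chapter 3]{RS}.)

\item[F3:] In a PL 3-sphere, a regular neighborhood of a tree is a PL 3-ball, and so is the closure of the complement of a PL 3-ball \cite[Corollaries 3.27 and 3.13]{RS}.

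\item[F4:] A finite complex of convex polytopes can be triangulated without new nodes \cite[Proposition 2.9]{RS}. One orders all corners and, in order of increasing dimension, cones each polytope from its first corner over its facets not containing that corner.
\end{itemize}

\section{A geometrical lemma: Sparse spanning trees}\label{s:sparse}

\begin{definition}
A subgraph of the 1-skeleton of $B$ is called \emph{sparse} if no face of $B$ contains two of its edges.
\end{definition}

\begin{lemma}\label{l:sparse}
The 1-skeleton of $B$ has a sparse spanning tree.
\end{lemma}

\begin{proof}
Let $G$ consist of the edges of $B$ whose ends have the colors $\{0,1\}$ or $\{2,3\}$. Two edges of a face together use exactly three colors, so $G$ is sparse. It contains every node of $B$ and has two components: the subdivided 1-skeleton of $\Sigma$ and the subdivided dual graph of $\Sigma$. It remains to join them.

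Fix a tetrahedron $\tau$ of $\Sigma$ and a node $v$ of $\tau$. Let $D$ consist of the six edges $(v,e)$ and $(\phi,\tau)$ of $G$, where $e$ runs over the three edges and $\phi$ over the three faces of $\tau$ which contain $v$. Each edge of $D$ lies on a cycle of $G$ which contains no other edge of $D$:
\begin{itemize}
\item For $(v,e)$, note that $e$ lies in at least three faces of $\Sigma$, only two of which belong to $\tau$. Take the subdivided boundary of one which does not. Its second edge at $v$ is not in $\tau$.
\item For $(\phi,\tau)$, take the cycle of faces and tetrahedra of $\Sigma$ around the edge of $\phi$ opposite to $v$. It enters $\tau$ through $\phi$ and leaves through the face opposite to $v$.
\end{itemize}
Hence $G\setminus D$ still has two components, and adding the edge $(v,\tau)$ makes it connected.

The new graph is sparse. Indeed, a face of $B$ containing $(v,\tau)$ is of the form $(v,e,\tau)$ or $(v,\phi,\tau)$. Of its other two edges, one is in $D$, and the other has the colors $\{1,3\}$ or $\{0,2\}$ and is not in $G$. Any spanning tree of the new graph is as required.
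\end{proof}

\section{Part I: Turning a sphere into one nucleus}\label{s:part1}

\subsection{Drilling}

Fix a sparse spanning tree $\Gamma$, and define a PL function on $B$ by
\[
g(x)=\max_{(a,b)\in\Gamma}\,(x_a+x_b)~,
\]
where $(a,b)$ runs over the edges of $\Gamma$. We have $0\le g\le1$, and $g=1$ exactly on $\Gamma$.

\begin{lemma}\label{l:ball}
For all $\lambda<1$ close enough to $1$, the set $P=\{g\le\lambda\}$ is a 3-ball with boundary $\partial P=\{g=\lambda\}$.
\end{lemma}

\begin{proof}
Take $\mu<\lambda<1$ as in F2. Since $g$ is simplicial and takes the value $\lambda$ at no node of the triangulation in F2, each point with $g=\lambda$ is a limit both of points with $g<\lambda$ and of points with $g>\lambda$. So $P$ is the closure of the complement of $\{g\ge\lambda\}$, and its frontier is $\{g=\lambda\}$. The claim follows from F1--F3.
\end{proof}

We fix such a $\lambda$, with $\lambda>2/3$. At the barycenter of a face or a chamber of $B$ one has $g\le2/3$. Thus $P$ meets each face in a set of dimension 2, and each chamber in a set of dimension 3.

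\subsection{Cells and caps}

Let $\sigma$ be a chamber. Since $\Gamma$ is sparse, the edges of $\Gamma$ in $\sigma$ are pairwise disjoint. They partition the four nodes of $\sigma$ into \emph{blocks}: a block is either the pair of ends of such an edge, or a single node which is on no such edge. For a block $\beta$, put $x_\beta=\sum_{a\in\beta}x_a$. Then
\begin{equation}\label{e:blocks}
g(x)=\max_\beta x_\beta\qquad\text{for }x\in\sigma~.
\end{equation}
Indeed, those ends of an edge of $\Gamma$ which belong to $\sigma$ lie in one block. Conversely, since $\Gamma$ is spanning, every block is the set of ends in $\sigma$ of some edge of $\Gamma$.

\begin{definition}
The \emph{cell} of $\sigma$ is $P_\sigma=P\cap\sigma$. Its \emph{caps} are the sets $\{x\in\sigma: x_\beta=\lambda\}$, one for each block $\beta$.
\end{definition}

By \eqref{e:blocks}, the cell is the convex polytope cut out of $\sigma$ by the inequalities $x_\beta\le\lambda$. Table~\ref{tab:cells} shows the possible shapes, but we need only the following properties.

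\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|c|}
\hline
edges of $\Gamma$ in $\sigma$ & sizes of blocks & caps & corners\\
\hline
0 & $1,1,1,1$ & 4 triangles & 12\\
1 & $2,1,1$ & 1 quadrilateral, 2 triangles & 10\\
2 & $2,2$ & 2 quadrilaterals & 8\\
\hline
\end{tabular}
\caption{The three kinds of cells.}\label{tab:cells}
\end{table}

\begin{lemma}\label{l:caps}
The caps of $P_\sigma$ are pairwise disjoint compact convex sets, and their union is $\partial P\cap\sigma$. The cell has at most 12 corners, and each of them lies in a cap.
\end{lemma}

\begin{proof}
On $\sigma$, the $x_\beta$ are nonnegative and add up to 1. If one of them equals $\lambda>1/2$, the others are smaller. With \eqref{e:blocks} and Lemma~\ref{l:ball}, this gives the first assertion.

A corner lies on at least three of the planes $x_a=0$ and $x_\beta=\lambda$ which define the cell. At most one of these is of the second kind. At most two are of the first kind, because the nodes of $\sigma$ are on $\Gamma$ and hence not in $P$. So the corner lies in a cap and on an edge of $\sigma$. By convexity, each of the six edges of $\sigma$ contains at most two corners.
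\end{proof}

\subsection{The nucleus}

The intersection of two cells $P_\sigma$ and $P_{\sigma'}$ is obtained from either of them by setting to zero the coordinates of the nodes outside $\sigma\cap\sigma'$. The cells therefore form a complex of convex polytopes. Let $N$ be a triangulation of this complex as in F4.

\begin{proposition}\label{p:nucleus}
The triangulation $N$ is a nucleus with at most $480s$ tetrahedra.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:ball}, $N$ is a 3-ball. Its nodes are corners of cells, so they are external by Lemma~\ref{l:caps}.

Suppose that a face $\Delta$ of $N$ has two external edges, and let $P_\sigma$ be a cell containing $\Delta$. The union of the two edges is a connected subset of $\partial P\cap\sigma$, so it lies in a single cap. This cap is convex and contains the three nodes of $\Delta$. Hence it contains $\Delta$, and $\Delta$ is external. Thus $N$ is a nucleus.

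The surface of a cell is a triangulated 2-sphere with at most 12 nodes, hence with at most 20 faces. The tetrahedra in the cell are cones over some of these faces, with a common apex. There are $24s$ cells, which gives the bound.
\end{proof}

\section{Part II: Counting the triangulations}\label{s:part2}

\subsection{Marked nuclei}

We mark each face of $N$ with one of five symbols. If it lies in a face of $B$, its mark is the color $i\in\{0,1,2,3\}$ which that face of $B$ misses. Otherwise its mark is $*$.

\begin{proposition}\label{p:recover}
The marked nucleus $N$, as an abstract complex, determines $\Sigma$ up to isomorphism.
\end{proposition}

\begin{proof}
A face shared by two tetrahedra of $N$ is marked $*$ exactly when they lie in the same cell. Also, the tetrahedra of one cell are connected through their common faces. So joining tetrahedra across the faces marked $*$ recovers the cells, and with them the set of chambers.

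Since $P$ meets every face of $B$ in dimension 2, two chambers share a face which misses the color $i$ if and only if their cells share a face of $N$ marked $i$. In this case we call the chambers \emph{$i$-adjacent}. These four relations are thus known.

Two chambers have the same node of color 0 if and only if they are connected by $1$-, $2$- and $3$-adjacencies, because the link of that node in $B$ is a 2-sphere. The classes so obtained are therefore the nodes of $\Sigma$. In the same way, the classes under $0$-, $1$- and $2$-adjacency are the tetrahedra of $\Sigma$. A node belongs to a tetrahedron if and only if their classes have a chamber in common. This gives the list of tetrahedra of $\Sigma$, each with its four nodes.
\end{proof}

\subsection{The final bound}

We first state a bound which needs no assumption.

\begin{proposition}\label{p:count}
For every $t\ge1$,
\begin{equation}\label{e:count}
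\sum_{f,n}|\TT_{t,f,n}|\;\le\;120\,t\sum_{m=1}^{2400\,t}625^{m}\,\nu(m)~.
\end{equation}
\end{proposition}

\begin{proof}
Let $T\in\TT_{t,f,n}$. Adding a cone over $\partial T$ gives a 3-sphere $\Sigma$ with $s=t+f\le5t$ tetrahedra. The apex of the cone, followed by the three nodes of the root, is an ordered tetrahedron of $\Sigma$. Together with $\Sigma$, it determines the rooted triangulation $T$. So each sphere arises from at most $24s\le120t$ rooted triangulations.

By Propositions~\ref{p:nucleus} and~\ref{p:recover}, each of these spheres is determined by a marked nucleus with $m\le480s\le2400t$ tetrahedra. A nucleus with $m$ tetrahedra has at most $4m$ faces, and hence at most $5^{4m}=625^m$ markings.
\end{proof}

The assumption of \cite{CEY} is the following.

\begin{hypothesis}\label{h:nuclei}
For some constant $K_1>1$, one has $\rho(t,f)\le K_1^t$ for all $t$ and $f$.
\end{hypothesis}

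\begin{theorem}[Collet--Eckmann--Younan]\label{t:main}
Assume Hypothesis~\ref{h:nuclei}, and put $C=240\,(2500K_1)^{2400}$. Then for every $t\ge1$,
\[
\sum_{f,n}|\TT_{t,f,n}|\le C^t~.
\]
In particular, $|\TT_{t,f,n}|\le C^t$ for all $f$ and $n$.
\end{theorem}

\begin{proof}
Every nucleus can be rooted, so
\[
\nu(m)\le\sum_{f=1}^{4m}\rho(m,f)\le4mK_1^m\le(4K_1)^m~.
\]
The right side of \eqref{e:count} is therefore at most
\[
120\,t\sum_{m=1}^{2400\,t}(2500K_1)^m\le240\,t\,(2500K_1)^{2400\,t}\le C^t~.\qedhere
\]
\end{proof}

\end{document}
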